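# The Complexity of Computing the Fractional Chromatic Number

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The fractional chromatic number is the value of the standard linear relaxation of graph coloring. Computing it has long been known to be NP-hard, but its exact complexity has remained undetermined. We prove that it is complete for $\mathrm{FP}^{\mathrm{NP}}$, the class of functions computable in polynomial time with an NP oracle. Unless P = NP, the relaxation is therefore strictly harder to evaluate than the chromatic number itself, for which logarithmically many oracle queries suffice.

The result holds even for unweighted planar cubic graphs, whose chromatic number is computable in polynomial time. For these graphs we also show that it is $\mathrm{P}^{\mathrm{NP}}$-complete to compare two fractional chromatic numbers, to test them for equality, and to test whether deleting a given edge lowers the value. Finally, we classify the problem on every graph class closed under topological minors.

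## Categories and Subject Descriptors

F.1.3 [**Computation by Abstract Devices**]: Complexity Measures and Classes; G.2.2 [**Discrete Mathematics**]: Graph Theory

## General Terms

Theory

## Keywords

Computational complexity, cubic graphs, fractional coloring, linear programming, planar graphs

## 1. INTRODUCTION

To color a graph is to cover its vertices by independent sets. If the sets may be used with fractional weights, the least total weight is the *fractional chromatic number* $\chi_f$. It is a central parameter of fractional graph theory [19] and a standard lower bound on the chromatic number $\chi$.

Krentel [15] classified NP-hard optimization problems by the number of NP queries needed to find their optimal values. The chromatic number is complete for the class with logarithmically many queries. The length of an optimal traveling salesperson tour is complete for the class with polynomially many, because large edge weights let it carry many bits. Where does $\chi_f$ belong? Its input contains no numbers, and it relaxes a problem of the first kind. Yet its value is a fraction whose denominator can be exponentially large.

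We show that $\chi_f$ is of the second kind, even for planar cubic graphs. All graphs in our reduction have fractional chromatic number just above $15/7$. At exactly $15/7$, every 15-cycle is tight. We use such cycles to simulate Boolean constraints and comparisons between probabilities. One part of the graph then *demands* that two vertices share a certain amount of color, and this amount encodes the solution of an optimization problem. A second part can *supply* the amount only if the palette is enlarged, but it magnifies any enlargement exponentially. The enlargement needed is thus so small that it hardly disturbs the first part, and the demand can be recovered from it.

*Related Work.*

Grötschel, Lovász, and Schrijver [12] derived the NP-hardness of fractional coloring from the equivalence of optimization and separation. Lund and Yannakakis [16] and Feige and Kilian [6] proved strong inapproximability results. For each fixed rational $r>2$, deciding whether $\chi_f(G)\le r$ is NP-complete [19, Theorem 3.9.2]. These are the closest earlier results. They concern thresholds or approximate values, which logarithmically many NP queries can determine, so they leave our question open. Wagner [20] and Frei, Hemaspaandra, and Rothe [8] studied questions about exact optima and their stability, including ones about $\chi$ that are complete for $\mathrm{P}^{\mathrm{NP}[\log]}$.

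Fisher [7] showed that $\chi_f$ can have an exponential denominator; for recent bounds see [3, 21]. Large denominators are necessary for a result like ours, but they do not imply hardness. For graphs of maximum degree three there is an extensive extremal theory (see Dvořák, Sereni, and Volec [5]), but we know of no earlier hardness result for $\chi_f$ on such graphs.

We borrow several ideas. Our constraint systems are a variant of probabilistic satisfiability [11], and our clause triangles go back to Karp [14]. Průša and Werner [17] use repeated doubling and halving to encode long numbers in a linear relaxation with small coefficients. Crossover gadgets for ordinary 3-coloring appear in [10], and crossovers restricted to unequal colors in [2]. Chains of odd cycles are used for degree reduction in [9]. Soundness for ordinary colorings does not imply soundness for fractional ones, so we construct and verify all the gadgets we need.

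## 2. PRELIMINARIES

*Fractional Colorings.*

Graphs are finite and simple. A graph is *cubic* if all degrees are three and *subcubic* if all are at most three.

By a *color set* we mean a finite union of half-open intervals, and $|A|$ denotes the measure of $A$. Note that $A\subseteq B$ and $|A|=|B|$ imply $A=B$. An *$(s,k)$-coloring* gives each vertex a color set of measure $k$ in the *palette* $[0,s)$, so that adjacent vertices get disjoint sets. We use the same symbol for a vertex and its color set. Complements are taken in the palette. For each $k>0$, the least $s$ for which $G$ has an $(s,k)$-coloring is $k\chi_f(G)$.

Given a coloring, let $\omega_I$ be the measure of the points that belong to exactly the vertices in $I$. These *weights*, indexed by the nonempty independent sets, form a point of the polytope
$$P_k(G)=\Big\{\omega\ge 0 \;\Big|\; \sum_{I\ni v}\omega_I=k\text{ for every vertex }v\Big\}.$$
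Conversely, each $\omega\in P_k(G)$ with $\sum_I\omega_I\le s$ comes from an $(s,k)$-coloring. The *overlap* $|u\cap v|$ of two vertices is a linear function of $\omega$.

*Complexity-Theoretic Background.*

$\mathrm{FP}^{\mathrm{NP}}$ and $\mathrm{P}^{\mathrm{NP}}$ are the classes of functions and of languages computable in polynomial time with an NP oracle. The suffix $[\log]$ restricts the number of queries to $O(\log n)$. Completeness for languages is under polynomial-time many-one reductions. For functions it is under *metric reductions*: $f$ reduces to $g$ if $f(z)=h_2(z,g(h_1(z)))$ for some $h_1,h_2\in\mathrm{FP}$.

We identify an assignment to $\nu$ Boolean variables with a $\nu$-bit integer, and we use three results of Krentel [15].

- Computing the largest satisfying assignment of a formula (taken to be 0 if there is none) is $\mathrm{FP}^{\mathrm{NP}}$-complete.
- Deciding whether this number is odd is $\mathrm{P}^{\mathrm{NP}}$-complete.
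- If $\mathrm{FP}^{\mathrm{NP}}=\mathrm{FP}^{\mathrm{NP}[\log]}$, then P = NP.

PROPOSITION 1. *Let $G$ have $n$ vertices and let $k$ be a positive integer.*

*(1) Each extreme point of $P_k(G)$ has at most $n$ nonzero coordinates, and they have a common denominator of at most $n!$.*

*(2) Deciding whether $\chi_f(G)\le r$ for a given rational $r$ is in* NP*, and $\chi_f\in\mathrm{FP}^{\mathrm{NP}}$.*

*(3) Suppose two graphs share exactly two vertices and have $(s,k)$-colorings in which these vertices have the same overlap. Then their union has an $(s,k)$-coloring that induces the given weights on each graph.*

PROOF. Part (1) is Cramer's rule for a 0/1 matrix with $n$ rows. For (2), an extreme point of $P_1(G)$ is a short certificate. Binary search locates $\chi_f(G)$ in an interval shorter than $(n!)^{-2}$, and continued fractions then give it exactly.

For (3), the two shared vertices cut the palette into four regions, whose measures are determined by the overlap. Rearrange the intervals of one palette so that the regions coincide. □

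## 3. OUR FRAMEWORK: SYSTEMS AND PORTS

A *system* consists of Boolean variables, a *constraint* on them given by a Boolean circuit, and a list of *comparisons* $z\preceq z'$ between variables. A *solution* is a probability distribution on the assignments satisfying the constraint such that $\Pr[z]\le\Pr[z']$ for each comparison. A system may designate an *input variable* $x$, an *output variable* $y$, both, or neither.

We need three systems.

- ZERO has only an output variable $y$, which is constrained to be false.
- DOUBLE has input $x$, output $y$, and a third variable $x_1$. Its constraint is $y\rightarrow(x\vee x_1)$, and its comparison is $x_1\preceq x$.
- TEST$(C)$ is defined for a circuit $C$ with output bits $o_1,\dots,o_\ell$, read as the integer $\sum_i 2^{i-1}o_i$. Its variables are the input and output bits of $C$, variables $h_0,\dots,h_\ell$ and $h'_1,\dots,h'_\ell$, and the input variable $x$. The constraint says that $C$ is evaluated correctly, that $h_0=0$, and that $h_i+h'_i=h_{i-1}+o_i$ as integers for $1\le i\le\ell$. The comparisons are $h'_i\preceq h_i$ for $1\le i\le \ell$, and $h_\ell\preceq x$.

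Let $\min(C)$ be the least output of $C$, and let $\mu(C)=\min(C)/2^\ell$. Note that $\mu(C)<1$.

PROPOSITION 2. *(1) Every solution of* DOUBLE *has $\Pr[y]\le2\Pr[x]$. For each $\rho\in[0,1/2]$, some solution has $\Pr[x]=\rho$ and $\Pr[y]=2\rho$.*

*(2) The values of $\Pr[x]$ in solutions of* TEST$(C)$ *are exactly the numbers in $[\mu(C),1]$.*

PROOF. The inequality in (1) is the union bound. For equality, let $x$ and $x_1$ be disjoint events of probability $\rho$ and let $y$ be their union.

In a solution of TEST$(C)$ we have $2\Pr[h_i]\ge\Pr[h_{i-1}]+\Pr[o_i]$. By induction,
$$\Pr[x]\ge\Pr[h_\ell]\ge 2^{-\ell}\sum_i2^{i-1}\Pr[o_i]\ge\mu(C).$$
Conversely, fix an input on which $C$ is minimal. Using independent fair coins, let $(h_i,h'_i)$ be either $(h_{i-1},o_i)$ or $(o_i,h_{i-1})$. Then $\Pr[h'_i]=\Pr[h_i]$ and $\Pr[h_\ell]=\mu(C)$. Finally, choose $x$ independently with any probability in $[\mu(C),1]$. □

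Graphs will pass numbers to one another through pairs of vertices. A *port* is a pair $(u,v)$ of distinct nonadjacent vertices. Its *reading* in an $(s,7)$-coloring is $|u\cap v|-3$.

THEOREM 3. *Given a system $\Sigma$, one can construct in polynomial time a planar subcubic graph $G(\Sigma)$ that contains a 15-cycle and has the following properties.*

*(1) If $\Sigma$ has an input variable $x$, the graph has an input port whose vertices have degree two. If $\Sigma$ has an output variable $y$, it has an output port whose vertices have degree one. The ports are disjoint. The graph can be drawn in a square with the input port on the bottom side and the output port on the top side.*

*(2) For each $(15,7)$-coloring of $G(\Sigma)$, there is a solution of $\Sigma$ in which $\Pr[x]$ is at most the input reading and $\Pr[y]$ is at least the output reading.*

*(3) For each solution of $\Sigma$, there is a $(15,7)$-coloring of $G(\Sigma)$ with input reading $\Pr[x]$ and output reading $\Pr[y]$.*

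*Conditions on an absent variable are omitted.*

We prove Theorem 3 in the appendix. A 15-cycle has independence number 7, so none of these graphs has an $(s,7)$-coloring with $s<15$.

## 4. MAIN RESULTS

THEOREM 4. *Computing $\chi_f$ is $\mathrm{FP}^{\mathrm{NP}}$-complete, even when restricted to planar cubic graphs.*

Theorem 3 speaks only about palettes of measure exactly 15. To prove Theorem 4, we must understand slightly larger palettes.

To *stack* one graph on another is to identify its input port with the other's output port. By Theorem 3(1), stacking keeps our graphs planar and subcubic. The *amplifier* $A_N$ consists of $G(\mathrm{ZERO})$ with $N$ copies of $G(\mathrm{DOUBLE})$ stacked on it in series.

Let $F_N$ be the set of pairs $(\varepsilon,\rho)$ such that $0\le\varepsilon\le1$ and $A_N$ has a $(15+\varepsilon,7)$-coloring whose final output port reads $\rho$. Let
$$f_N(\varepsilon)=\max\{\rho\mid(\varepsilon,\rho)\in F_N\}.$$

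LEMMA 5. *(1) $F_N$ is a convex polygon that contains $(\varepsilon,2^N\varepsilon)$ whenever $0\le\varepsilon\le2^{-N}$.*

*(2) $f_N$ is nondecreasing and $f_N(0)=0$.*

*(3) For rational $\varepsilon$, the value $f_N(\varepsilon)$ is computable in time polynomial in $N$ and the length of $\varepsilon$.*

PROOF. $F_N$ is a linear image of a polytope, so it is a convex polygon.

Let $0\le\varepsilon\le2^{-N}$. Take a $(15,7)$-coloring of $G(\mathrm{ZERO})$ whose output port $(u,v)$ reads 0. In $u$, replace a part of $u\setminus v$ of measure $\varepsilon$ by the new colors $[15,15+\varepsilon)$. Do the same in $v$ with a part of $v\setminus u$. The reading is now $\varepsilon$.

By Proposition 2(1) and Theorem 3(3), the $i$th copy of $G(\mathrm{DOUBLE})$ has a $(15,7)$-coloring with readings $2^{i-1}\varepsilon$ and $2^i\varepsilon$. This is also a $(15+\varepsilon,7)$-coloring. Proposition 1(3) combines all these colorings, which proves (1).

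Enlarging the palette preserves colorings, so $f_N$ is nondecreasing. In a $(15,7)$-coloring, Theorem 3(2) shows that $G(\mathrm{ZERO})$ has output reading at most 0. It also shows that each copy of $G(\mathrm{DOUBLE})$ has output reading at most twice its input reading. Hence $f_N(0)\le 0$, and equality follows from (1).

For (3), introduce a weight vector in $P_7$ for each of the $N+1$ pieces. Require each vector to have total weight at most $15+\varepsilon$, and require consecutive pieces to agree on the overlap of their common port. Maximize the final reading. By Proposition 1(3), the optimum is $f_N(\varepsilon)$. The pieces are copies of two fixed graphs, so this linear program has $O(N)$ variables and constraints. □

We do not need a formula for $f_N$. It is enough that $f_N$ grows quickly and can be computed. The next lemma bounds the effect of extra colors on the demanding part of the graph.

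LEMMA 6. *Let $M=G(\mathrm{TEST}(C))$ have $n$ vertices. In every $(15+\varepsilon,7)$-coloring of $M$, the input reading is at least $\mu(C)-4\,n!\,\varepsilon$.*

PROOF. Write the weight vector of the coloring as a convex combination of extreme points of $P_7(M)$. Each extreme point has total weight at least 15. By Proposition 1(1), a total weight greater than 15 is at least $15+1/n!$. So the extreme points with total weight greater than 15 have combined coefficient $\lambda\le n!\,\varepsilon$.

The remaining extreme points are $(15,7)$-colorings. By Theorem 3(2) and Proposition 2(2), each gives the input port an overlap of at least $3+\mu(C)$. The given coloring therefore has overlap at least
$$(1-\lambda)(3+\mu(C))\ge3+\mu(C)-4\lambda.\qquad\square$$

LEMMA 7. *Let $C$ have $\ell$ output bits and $\min(C)\ge1$. Let $M$ and $n$ be as above, and let $2^N>4\,n!\,2^\ell$. Obtain $G_N(C)$ by stacking $M$ on $A_N$, and let $\varepsilon=7\chi_f(G_N(C))-15$. Then*
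$$0<\varepsilon\le2^{-N}\qquad\text{and}\qquad\mu(C)-2^{-\ell}<f_N(\varepsilon)\le\mu(C).$$

PROOF. Write $\mu=\mu(C)>0$. The graph $M$ has $(15,7)$-colorings with every reading in $[\mu,1]$. Since $(2^{-N},1)\in F_N$, Proposition 1(3) gives $\varepsilon\le2^{-N}$.

In a $(15,7)$-coloring, the common port would read at most $f_N(0)=0$ and at least $\mu$. This is impossible, so $\varepsilon>0$.

In a $(15+\varepsilon,7)$-coloring of $G_N(C)$, the common port reads at most $f_N(\varepsilon)$. By Lemma 6, it reads at least $\mu-4\,n!\,2^{-N}>\mu-2^{-\ell}$. This proves the lower bound on $f_N(\varepsilon)$.

Suppose that $f_N(\varepsilon)>\mu$, and put $\theta=\mu/f_N(\varepsilon)<1$. Since $F_N$ is convex and contains $(0,0)$, it contains $(\theta\varepsilon,\mu)$. Combine the corresponding coloring of $A_N$ with a coloring of $M$ that reads $\mu$. The result is a $(15+\theta\varepsilon,7)$-coloring of $G_N(C)$, contradicting the definition of $\varepsilon$. □

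LEMMA 8. *A planar subcubic graph $G$ can be extended in polynomial time to a planar cubic graph $\widehat G$ with $\chi_f(\widehat G)=\max(\chi_f(G),15/7)$ whenever $\chi_f(G)\ge 15/7$. The same equation holds if any one edge of $G$ is deleted from both graphs, provided $G$ without that edge still has $\chi_f\ge15/7$.*

PROOF. Take seven copies of the cube graph with one edge removed. Join them in a ring through their vertices of degree two, and subdivide one of the joining edges. The resulting graph $B$ is planar. It has one vertex of degree two, and all its other vertices have degree three.

Each copy is bipartite, with its two attachment vertices on opposite sides. Mapping each copy onto an edge therefore gives a homomorphism from $B$ to the 15-cycle. Hence $\chi_f(B)\le15/7$.

Raise the degree of each vertex of $G$ to three by attaching new copies of $B$ through bridges. When $s\ge14$, any $(s,7)$-colorings of the two sides of a bridge can be rearranged so that its ends get disjoint sets. Both claims follow. □

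**Proof of Theorem 4.** Membership is Proposition 1(2). For hardness, let $\psi$ be a formula on $\nu$ variables. Let $C(\alpha)=2^\nu-\alpha$ if $\alpha$ satisfies $\psi$, and $C(\alpha)=2^\nu$ otherwise. Then $\min(C)\ge1$, and the largest satisfying assignment of $\psi$ is $2^\nu-\min(C)$.

Choose the least $N$ allowed by Lemma 7; it is polynomial in the size of $\psi$. Construct the cubic extension $\widehat G$ of $G_N(C)$. By Lemmas 7 and 8,
$$\min(C)=\Big\lceil 2^\ell f_N\big(7\chi_f(\widehat G)-15\big)\Big\rceil .$$
By Lemma 5(3), the right side is computable in polynomial time from $\psi$ and $\chi_f(\widehat G)$. This is a metric reduction. ❑ Theorem 4

The chromatic number is in $\mathrm{FP}^{\mathrm{NP}[\log]}$ by binary search, and for cubic graphs it is in FP by Brooks' theorem [4]. Krentel's third result therefore gives a sharp contrast.

COROLLARY 9. *Unless* P = NP*, the fractional chromatic number of planar cubic graphs is not in $\mathrm{FP}^{\mathrm{NP}[\log]}$. In particular, it then has no metric reduction to the chromatic number of arbitrary graphs.*

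## 5. RESULTS FOR DECISION PROBLEMS AND GRAPH CLASSES

The difference between $\chi$ and $\chi_f$ also appears in yes/no questions. For $\chi$, the first three problems below are in $\mathrm{P}^{\mathrm{NP}[\log]}$.

THEOREM 10. *The following problems are $\mathrm{P}^{\mathrm{NP}}$-complete, even for planar cubic graphs.*

*(1) Given $G$ and $H$, is $\chi_f(G)\le\chi_f(H)$?*

*(2) Given $G$ and $H$, is $\chi_f(G)=\chi_f(H)$?*

*(3) Given $G$ and an edge $e$, is $\chi_f(G-e)<\chi_f(G)$?*

*Moreover, deciding whether a planar cubic graph has $\chi_f\le15/7$ is* NP-*complete.*

PROOF. Membership follows from Proposition 1(2). For hardness we turn a question about the largest satisfying assignment into a comparison of two optima, a technique used in [20] and [13, proof of Theorem 12].

Given $\psi$ on $\nu$ variables and $b\in\{0,1\}$, let $C_b(\alpha)=2^\nu-\alpha$ if $\alpha$ satisfies $\psi$ and has parity $b$. Otherwise let $C_b(\alpha)=2^\nu+1+b$. Use $\ell=\nu+2$ output bits for both circuits. Their minima are positive and distinct. Moreover, $\min(C_1)<\min(C_0)$ exactly when the largest satisfying assignment of $\psi$ is odd.

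Choose one $N$ large enough for both circuits, and let $H_b$ be the cubic extension of $G_N(C_b)$. The numbers $\mu(C_0)$ and $\mu(C_1)$ differ by at least $2^{-\ell}$. By Lemma 7 and the monotonicity of $f_N$, the numbers $\chi_f(H_0)$ and $\chi_f(H_1)$ are distinct and ordered as the minima are. This proves (1).

Let $U$ be the disjoint union of $H_0$ and $H_1$. Then $\chi_f(U)=\chi_f(H_0)$ if and only if $\chi_f(H_1)\le\chi_f(H_0)$. This proves (2).

For (3), consider the copy of $G(\mathrm{ZERO})$ in $H_0$, and let $e$ be its only edge at the first vertex of its output port. Without $e$, that port can read $2^{-N}$ with a palette of measure 15. The remaining ports can then read $2^{1-N},\dots,1$, so $\chi_f(H_0-e)=15/7$. Hence $\chi_f(U-e)=\chi_f(H_1)$, which is less than $\chi_f(U)$ exactly when $\chi_f(H_1)<\chi_f(H_0)$.

For the last statement, apply Theorem 3 and Lemma 8 to the system with constraint $\psi$, no comparisons, and no designated variables. It has a solution if and only if $\psi$ is satisfiable. □

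The degree bound in Theorem 4 cannot be lowered, and no proper subclass of the planar subcubic graphs that is closed under topological minors remains hard unless P = NP. More generally, we have the following dichotomy.

THEOREM 11. *Let $\mathcal G$ be a graph class closed under topological minors. If $\mathcal G$ contains all planar subcubic graphs, then computing $\chi_f$ on $\mathcal G$ is $\mathrm{FP}^{\mathrm{NP}}$-complete. Otherwise it is in* FP*.*

PROOF. The first case is Theorem 4. Otherwise $\mathcal G$ omits some planar subcubic graph $H$. A subcubic minor is also a topological minor, so no graph in $\mathcal G$ has an $H$ minor. Excluding a planar minor bounds the treewidth [18], and so maximum-weight independent sets can be found in polynomial time on $\mathcal G$ [1]. This solves the separation problem for the dual of the linear program defining $\chi_f$. The ellipsoid method then computes $\chi_f$ exactly in polynomial time [12]. □

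## 6. CONCLUSIONS AND OPEN QUESTIONS

We determined the exact complexity of the fractional chromatic number, and showed that the full hardness is already present in planar cubic graphs. The proof relies on exponentially small differences in $\chi_f$, so it gives no information about coarse approximation.

We leave two questions. Does Theorem 4 hold for planar subcubic graphs of every fixed girth? And is it $\mathrm{P}^{\mathrm{NP}}$-complete to decide whether *every* edge deletion lowers $\chi_f$?

## APPENDIX. DEFERRED PROOFS

It remains to prove Theorem 3. We first express a system through the $(3,1)$-colorings of a graph (Lemma 12) and make that graph planar (Lemma 13). We then replace its vertices by subcubic gadgets made of 15-cycles (Lemmas 14 and 15).

*Expressing Systems.*

In a $(3,1)$-coloring, the three sets of any triangle partition the palette. This gives three small gadgets. All vertices that a gadget adds are new.

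A *wire* between $v$ and $v'$ adds two adjacent vertices, each adjacent to both $v$ and $v'$. A coloring of $v,v'$ extends to the wire if and only if $v=v'$. A wire can be drawn in a thin neighborhood of a curve from $v$ to $v'$.

A *wheel* on $v_1,v_2,v_3,v_4$ adds the cycle $v_1v_2v_3v_4$ and a hub adjacent to all four vertices. A coloring of them extends if and only if $v_1=v_3$, $v_2=v_4$, and $v_1\cap v_2=\emptyset$.

An *inclusion gadget* $\langle A,B\to C\rangle$ adds vertices $p,p'$, the triangle $Cpp'$, and the edges $Ap$ and $Bp'$. A coloring of $A,B,C$ extends if and only if $A\cap B\subseteq C$. Indeed, a point of $A\cap B$ avoids $p$ and $p'$, so it lies in $C$. Conversely, if $A\cap B\subseteq C$, then $B\setminus C$ and $A\setminus C$ are disjoint and have measure at most 1. They can be enlarged to sets $p$ and $p'$ of measure 1 that partition the complement of $C$.

LEMMA 12. *Given a system with variables $z_1,\dots,z_r$, one can construct in polynomial time a graph with vertices $T,Z_1,\dots,Z_r$ such that the vectors $(|T\cap Z_i|)_i$ arising from $(3,1)$-colorings are exactly the vectors $(\Pr[z_i])_i$ arising from solutions.*

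PROOF. By adding a variable for each gate, we may assume that the constraint is a conjunction of clauses with three literals, not necessarily distinct. Start with a triangle $TFO$ and add the following.

- For each variable $z_i$, add a triangle $OZ_i\overline Z_i$.
- For each clause, with literal vertices $L_1,L_2,L_3$, add a triangle $d_1d_2d_3$ and the three gadgets $\langle d_j,T\to L_j\rangle$.
- For each comparison $z_i\preceq z_j$ with $i\ne j$, add $\langle Z_j,F\to Z_i\rangle$.

Consider a $(3,1)$-coloring. The sets $Z_i$ and $\overline Z_i$ partition $T\cup F$, so each point of $T$ defines an assignment. For each clause, the point lies in some $d_j$ and hence in $L_j$. Thus a uniformly random point of $T$ gives a distribution on satisfying assignments, with $\Pr[z_i]=|T\cap Z_i|$. Also $|F\cap Z_i|=1-\Pr[z_i]$. The inclusion $F\cap Z_j\subseteq Z_i$ therefore gives $\Pr[z_i]\le\Pr[z_j]$.

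Conversely, take a solution. Let $T=[0,1)$, $F=[1,2)$, and $O=[2,3)$. Divide $T$ among the assignments according to their probabilities. Let $Z_i$ be the union of $[1,2-\Pr[z_i])$ and the part of $T$ where $z_i$ is true, and let $\overline Z_i=[0,2)\setminus Z_i$. The inclusions for the comparisons hold.

For each clause, split $T$ into three parts with the $j$th part inside $L_j$. Enlarge these parts to a partition $d_1,d_2,d_3$ of the palette into sets of measure 1. All required inclusions now hold, so the coloring extends. □

*Removing Crossings.*

LEMMA 13. *There is a graph drawn without crossings in a disc, with vertices $A,B,A',B'$ in this order on the boundary, such that a $(3,1)$-coloring of these four vertices extends if and only if $A=A'$ and $B=B'$.*

PROOF. Place $A$ at the top, $A'$ at the bottom, $B$ on the left, and $B'$ on the right. Draw three *tracks* from $A$ to $A'$ that meet only at their ends. They divide the disc into regions $0,1,2,3$, from left to right. From top to bottom, track $j$ consists of

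1. a gadget $\langle A,\ast\to X_j\rangle$,
2. a wire from $X_j$ to $X'_j$,
3. a gadget $\langle X'_j,\ast\to Y_j\rangle$,
4. a wire from $Y_j$ to $Y'_j$, and
5. a gadget $\langle Y'_j,\ast\to A'\rangle$.

Each $\ast$ is a new vertex placed on the left side of the track. This is possible because an inclusion gadget is a triangle with two pendant edges.

In region $i$, place a triangle $B^i_1B^i_2B^i_3$, with subscripts read modulo 3. Wire $B$ to $B^0_1$ and $B^3_1$ to $B'$. For $j=1,2,3$, add the following wires:

- from $B^{j-1}_j$ to the three starred vertices of track $j$, inside region $j-1$;
- from $B^{j-1}_{j+1}$ to $B^j_{j+1}$, crossing the tracks only at the wire $X_jX'_j$;
- from $B^{j-1}_{j+2}$ to $B^j_{j+2}$, crossing the tracks only at the wire $Y_jY'_j$.

Each of these wires is labeled by the subscript of the triangle vertex at which it starts or ends. Draw them so that only wires cross, two at a time.

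Where two wires with the same label cross, insert a vertex and end all four half-wires at it. At every other crossing, insert a wheel and end the half-wires at its four rim vertices. Both replacements still force the two ends of each original wire to be equal. The drawing now has no crossings.

Consider a coloring. Consecutive triangles agree in two positions and hence in all three. Call their common sets $B_1,B_2,B_3$. Then $B=B_1=B'$. Track $j$ gives
$$A\cap B_j\subseteq X_j\cap B_j\subseteq Y_j\cap B_j\subseteq A'.$$
Taking the union over $j$ gives $A\subseteq A'$, and so $A=A'$.

Conversely, let $A=A'$ and $B=B'$. Put $B_1=B$, and split its complement into sets $B_2,B_3$ of measure 1. Enlarge $A\cap B_j$ to a set $X_j$ of measure 1 using points of $B_{j+2}$. Enlarge it to a set $Y_j$ of measure 1 using points of $B_{j+1}$.

All inclusions hold. Moreover, $X_j$ avoids $B_{j+1}$ and $Y_j$ avoids $B_{j+2}$. Hence the two wires at each wheel carry disjoint sets, and the coloring extends. □

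Lemma 13 lets us make any graph planar. Replace each edge $vw$ by a wire from $v$ to a new vertex $v'$, followed by a short edge $v'w$. Draw the result with polynomially many crossings, all between two wires, and replace each crossing by the graph of Lemma 13. Exactly the same $(3,1)$-colorings of the original vertices extend. Before removing the crossings, we may also wire any chosen vertices to new copies of them at prescribed places on the boundary of the drawing.

*Reducing the Degree.*

From now on we consider $(15,7)$-colorings. Label a 15-cycle $c_0,\dots,c_{14}$ so that $c_i$ is adjacent to $c_{i\pm7}$, with indices modulo 15. Its maximum independent sets are the sets $\{c_{j-6},\dots,c_j\}$.

The vertices have total measure $15\cdot7$, so each point of the palette lies in exactly seven of them. Let $R_j$ be the set of points that lie in $c_{j-6},\dots,c_j$. This is the complement of the disjoint union $c_{j+1}\cup c_{j+8}$, so $|R_j|=1$. The colorings of the cycle thus correspond exactly to the ordered partitions of the palette into *cells* $R_0,\dots,R_{14}$ of measure 1, through
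$$c_i=R_i\cup\dots\cup R_{i+6}.$$

Let $m\in\{5,6\}$ and $t=7-m$. An *$m$-block* is such a cycle with *entries* $p=c_m$ and $q=c_8$ and *exits* $a_i=c_{i-t}$ for $0\le i\le t$. Its *core* is the color set $K=R_0\cup\dots\cup R_{m-1}$. From the formula for $c_i$ we get:

- every exit contains $K$, and $a_0\cap a_t=K$;
- the complement of $p$ is $a_0\cup R_{m-8}$, and the complement of $q$ is $a_t\cup R_7$;
- the complement of $p\cup q$ is $K$.

The cells $R_{m-8}$ and $R_7$ are distinct and lie outside $a_0\cup a_t$.

Around the cycle, the named vertices occur in the order $p,a_0,\dots,a_t,q$. We draw a block as a rectangle, with $p$ and $q$ at the lower left and lower right corners and the exits from left to right along the top.

To *attach* a block to a pair $(u,v)$, add the edges $up$ and $vq$. An *$m$-relay* attached to $(u,v)$ is a ladder of six $m$-blocks. The first is attached to $(u,v)$, and each later one is attached to the pair $(a_0,a_t)$ of its predecessor. The exits of the relay are those of its last block.

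LEMMA 14. *Consider an $m$-relay attached to $(u,v)$.*

*(1) In every coloring, each exit contains $u\cap v$.*

*(2) Suppose that $u,v$ are colored and that $K=u\cap v$ has measure $m$. Let $D_1,\dots,D_{2t}$ be disjoint sets of measure 1 outside $K$. Then the coloring extends to the relay with*
$$a_i=K\cup D_{i+1}\cup\dots\cup D_{i+t}\qquad(0\le i\le t).$$

PROOF. A point of $u\cap v$ avoids both entries of the first block. It therefore lies in that block's core, and hence in all its exits. Induction gives (1).

For (2), first consider one block attached to $(u,v)$. Let $U$ have measure 7, with $U\cap v=K$ and $|u\setminus U|\le1$. We can color the block with $a_0=U$ and $a_t=v$, as follows. Split $K$ into $R_0,\dots,R_{m-1}$, split $U\setminus K$ into $R_{-t},\dots,R_{-1}$, and split $v\setminus K$ into $R_m,\dots,R_6$. These splittings are arbitrary. The set $u\setminus U$ lies outside $U\cup v$, so we can enlarge it to the cell $R_{m-8}$. Choose the other cells arbitrarily. Then $p$ avoids $u$ and $q$ avoids $v$. Symmetrically, using $R_7$, one block can change the second set of the pair by measure at most 1.

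Since $t\le2$, two blocks can replace either set of the pair by any set of measure 7 that meets the other set exactly in $K$. Each block exchanges half of the difference.

Now let $U$ and $V$ be the required values of $a_0$ and $a_t$. The union $u\cup v\cup U\cup V$ has measure at most $m+4t\le15-t$. Choose a set $E$ of measure $t$ outside it. Use two blocks for each of the three changes
$$(u,v)\ \to\ (K\cup E,\,v)\ \to\ (K\cup E,\,V)\ \to\ (U,V).$$
In the last block, take $D_1,\dots,D_{2t}$ as the cells $R_{-t},\dots,R_{-1},R_m,\dots,R_6$. □

The exits of a relay are enclosed once the ladder continues above them. To bring a usable vertex to the outer face, we use a second relay that exchanges two color sets.

LEMMA 15. *For each $d\ge1$, there is a planar subcubic graph of size $O(d)$ that contains a distinguished 5-block and has $d$ vertices of degree two, called taps, on its outer face, with the following properties.*

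*(1) In every coloring, each tap contains the core of the distinguished block.*

*(2) Given any set $K$ of measure 5 and any $d$ supersets of $K$ of measure 7, there is a coloring with core $K$ that gives these sets to the taps.*

PROOF. Start with the distinguished block, and call its exits $(a_0,a_2)$ the *current pair*. Repeat the following step $d$ times.

1. Attach a 5-relay to the current pair, and call its exits $a_0,a_1,a_2$.
2. Attach a 6-relay to $(a_0,a_1)$, and call its exits $b_0,b_1$.
3. Declare $b_0$ a tap, and let $(b_1,a_2)$ be the new current pair.

Each vertex receives at most one edge from outside its block, and taps receive none. Draw the relays upward, with the edge leaving $a_2$ passing to the right of the 6-relay. This drawing is planar, and all taps lie on its left boundary.

By Lemma 14(1) and induction, the original core lies in both members of every current pair and in every tap. This proves (1).

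For (2), color the first block with core $K$. We maintain that the current pair intersects exactly in $K$. Write the set prescribed for the next tap as $K\cup D_2\cup D_3$, where $D_2,D_3$ are disjoint sets of measure 1. Choose disjoint sets $D_1,D_4$ of measure 1 outside it. By Lemma 14(2), we can color the 5-relay so that
$$a_0=K\cup D_1\cup D_2,\qquad a_1=K\cup D_2\cup D_3,\qquad a_2=K\cup D_3\cup D_4.$$
Now $a_0\cap a_1=K\cup D_2$ has measure 6. By Lemma 14(2) again, we can color the 6-relay with $b_0=a_1$ and $b_1=a_0$. The tap has its prescribed set, and $b_1\cap a_2=K$. □

**Proof of Theorem 3.** We describe the case in which $\Sigma$ has both an input $x$ and an output $y$. In the other cases, omit the corresponding parts.

*Step 1: Rescaling.* Form a system $\Sigma'$ by adding variables $\pi_1,\dots,\pi_5,x',y'$. Keep the old comparisons and add $\pi_1\preceq\pi_2\preceq\dots\preceq\pi_5\preceq\pi_1$. The new constraint says the following.

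- Exactly one $\pi_i$ is true.
- If $\pi_1$ is true, the old constraint holds. Otherwise all old variables are false.
- $x'=x\vee\pi_3\vee\pi_4\vee\pi_5$ and $y'=\neg y$.

Each $\pi_i$ has probability $1/5$. Conditioning on $\pi_1$ maps the solutions of $\Sigma'$ onto the solutions of $\Sigma$, and corresponding solutions satisfy
$$5\Pr\nolimits_{\Sigma'}[x']=3+\Pr\nolimits_\Sigma[x],\qquad5\Pr\nolimits_{\Sigma'}[y']=5-\Pr\nolimits_\Sigma[y].$$

*Step 2: A planar graph.* Apply Lemma 12 to $\Sigma'$. Wire the vertices for $T$ and $x'$ to two new *input terminals* on the bottom side of a square. Wire the vertices for $T$ and $y'$ to two new *output terminals* on the top side. Remove all crossings using Lemma 13, and call the result $H$.

Scale the palette by 5. Then the overlaps of the input terminals and of the output terminals in $(15,5)$-colorings of $H$ form exactly the pairs
$$(3+\Pr[x],\ 5-\Pr[y])$$
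that arise from solutions of $\Sigma$.

*Step 3: A subcubic graph.* Replace each vertex $h$ of $H$ by the graph of Lemma 15. Use one tap for each incident edge, and one extra tap if $h$ is a terminal. For each edge of $H$, join its two taps by an edge. Assign taps in the cyclic order of the edges around $h$, with the extra tap facing the boundary of the square. The result is planar and subcubic.

The extra taps of the input terminals form the input port. Let $w,w'$ be the extra taps of the output terminals. Add vertices $u,z,v$ and the edges $wu$, $w'z$, and $zv$, and let $(u,v)$ be the output port. This is $G(\Sigma)$. It is constructed in polynomial time and has property (1).

*Property (2).* Take a $(15,7)$-coloring, and let $K(h)$ be the core of the distinguished block for $h$. By Lemma 15(1), the cores of adjacent vertices of $H$ lie in adjacent taps, so they are disjoint. Thus $h\mapsto K(h)$ is a $(15,5)$-coloring of $H$, and Step 2 yields a solution of $\Sigma$.

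The input taps contain their cores, so their overlap is at least $3+\Pr[x]$. Likewise, $|w\cap w'|\ge5-\Pr[y]$. The sets $u\cap v$, $z$, and $w\cap w'$ are pairwise disjoint. Hence
$$|u\cap v|\le15-7-(5-\Pr[y])=3+\Pr[y].$$

*Property (3).* Take a solution of $\Sigma$ and a corresponding $(15,5)$-coloring of $H$, and use its sets as cores. The taps come in pairs: one pair for each edge of $H$, one for the input terminals, and one for the output terminals.

For each pair, the two cores leave measure at least 5 unused. Enlarge them to measure 7 by adding two disjoint sets of measure 2 from the unused part. This does not change their intersection. By Lemma 15(2), these choices extend to all the vertex gadgets. Adjacent taps are disjoint, and the input port reads $\Pr[x]$.

It remains to color $z$, $u$, and $v$. Put $\sigma=|w\cap w'|=5-\Pr[y]$. The complement of $w\cup w'$ has measure $1+\sigma$. Let $z$ be the union of $w\setminus w'$ and a part of that complement of measure $\sigma$. Then $|z|=7$ and $z$ avoids $w'$.

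The complement $E$ of $w\cup z$ has measure $8-\sigma$. Obtain $u$ by adding to $E$ a part of $z\setminus w$ of measure $\sigma-1$. Obtain $v$ by adding to $E$ a part of $w\cap w'$ of measure $\sigma-1$. Both sets have measure 7, the set $u$ avoids $w$, the set $v$ avoids $z$, and $u\cap v=E$. The output port reads $8-\sigma-3=\Pr[y]$. ❑ Theorem 3
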